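\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\HK}{H_{\mathbf K}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fd}{fd}
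\DeclareMathOperator{\spn}{span}

\begin{document}
\title{\Large\bf The Exact Range of Arveson's Gauss-Bonnet-Chern Formula for Complete Nevanlinna-Pick Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang and Zhu proved that, for a regular unitarily invariant complete Nevanlinna-Pick kernel on the unit ball, Arveson's Gauss-Bonnet-Chern formula holds over every algebra of multipliers containing a nonzero ideal, and fails over the norm closure of the polynomials. We give a necessary and sufficient condition, valid for all normalized holomorphic complete Nevanlinna-Pick kernels and all coefficient algebras. In multiplicity at least two, the formula holds for every submodule exactly when the kernel tends to infinity along almost every radius and each multiplier is a quotient of two elements of the coefficient algebra. For such kernels we also find all pairs of curvature and Euler characteristic that occur over a given algebra. The ideal condition turns out to be necessary for weak$^*$ closed algebras, but not for norm closed ones. The main analytic tool is an extension of Wolff's theorem on the algebra $QA$ to complete Nevanlinna-Pick spaces.
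\end{abstract}

\noindent{\bf Key Words:} Hilbert modules; complete Nevanlinna-Pick kernels; curvature invariant; Arveson's Gauss-Bonnet-Chern formula; Wolff's theorem.

\section{Introduction}

Let $H_d^2$ be the Drury-Arveson space on the unit ball $\B_d\subset\C^d$. To the quotient of $H^2_d\otimes\C^N$ by a submodule $\cM$, Arveson \cite{Arv} attached an analytic invariant, the curvature $K(\cM^\perp)$, and an algebraic one, the Euler characteristic $\chi(\cM^\perp)$. For homogeneous $\cM$ he proved the Gauss-Bonnet-Chern (GBC) formula
$$
K(\cM^\perp)=\chi(\cM^\perp).
$$
Fang \cite{Fang} extended it to submodules generated by polynomials, and Wang, Zhang and Zhu \cite{WZZ1} showed that it characterizes the locally algebraic submodules. In \cite{WZZ2} the same authors replaced the polynomial ring by an algebra $\cR$ of multipliers of a complete Nevanlinna-Pick (CNP) space, and found algebras over which the formula holds for all submodules. In this paper we determine all kernels and algebras for which this happens.

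\medskip
\noindent{\bf 1.1 CNP kernels.} Let $\B_\infty$ be the open unit ball of $\ell^2$. Throughout, $1\le d<\infty$ and
\begin{equation}\label{kernel}
\bK(z,w)=\frac1{1-\langle\beta(z),\beta(w)\rangle},\qquad z,w\in\B_d,
\end{equation}
where $\beta=(\beta_j):\B_d\to\B_\infty$ is holomorphic and nonconstant, and $\beta(0)=0$. These are the nonconstant holomorphic CNP kernels normalized at $0$; see \cite{AM}. We write $\HK$ for the associated Hilbert space, $\fA=\Mult(\HK)$ for its multiplier algebra, $\bK_z=\bK(\cdot,z)$, and $\bk_z=\bK_z/\|\bK_z\|$. With $\sigma$ the normalized surface measure, the relevant condition on the kernel is
\begin{equation}\tag{B}\label{B}
\lim_{r\to1^-}\bK(r\zeta,r\zeta)=\infty\quad\text{for $\sigma$-almost every }\zeta\in\partial\B_d .
\end{equation}
The unitarily invariant CNP kernels are those of the form
$$
\bK(z,w)=\sum_{n\ge0}a_n\langle z,w\rangle^n=\Big(1-\sum_{n\ge1}b_n\langle z,w\rangle^n\Big)^{-1},\qquad b_n\ge0,\quad b_1>0 .
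$$
For them, \eqref{B} says that $\sum a_n=\infty$. Such a kernel is \emph{regular} if moreover $a_n/a_{n+1}\to1$. Our theorems assume neither invariance nor regularity.

\medskip
\noindent{\bf 1.2 Curvature invariant and Euler characteristic.} A \emph{submodule} is a closed $\fA$-invariant subspace $\cM$ of $\HK\otimes\C^N$. For unitarily invariant kernels it suffices to ask for invariance under polynomials, since the Fej\'er means of a multiplier converge to it weak$^*$. Let $\cR$ be a unital subalgebra of $\fA$ and let $e_1,\dots,e_N$ be the standard basis of $\C^N$. The curvature and the Euler characteristic over $\cR$ are
\begin{align}
K(\cM^\perp)&=\int_{\partial\B_d}\lim_{r\to1^-}\sum_{i=1}^N\|P_{\cM^\perp}(\bk_{r\zeta}\otimes e_i)\|^2\,d\sigma(\zeta),\label{defK}\\
\chi_\cR(\cM^\perp)&=\rank_\cR\big(\cR^N/(\cM\cap\cR^N)\big).\label{defchi}
\end{align}
Remark \ref{agree} checks that these are the invariants of \cite{Arv,WZZ2}. Let $A(\HK)$ denote the norm closure of the polynomials in $\fA$ when $\bK$ is unitarily invariant.

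\begin{thm}[{\cite[Theorem 1.2]{WZZ2}}]\label{old}
Let $\bK$ be regular and unitarily invariant.
\begin{itemize}
\item[(1)] If $\cR$ contains a nonzero ideal of $\fA$, then $K(\cM^\perp)=\chi_\cR(\cM^\perp)$ for all nonzero submodules $\cM$ of $\HK\otimes\C^N$.
\item[(2)] If $\cR\subset A(\HK)$, then $\chi_\cR(\cM^\perp)-K(\cM^\perp)$ takes each of the values $0,\dots,N$.
\end{itemize}
\end{thm}

This leaves the following problem.

\begin{Problem}\label{prob}
For which $\bK$ and $\cR$ does the GBC formula hold for all submodules? Is the ideal condition necessary? When the formula fails, by how much can it fail?
\end{Problem}

\noindent{\bf 1.3 Main results.} The algebras $\cR\subset\fA$ are integral domains. Let $\F\subset\LL$ be their fields of fractions, and put
$$
\nu(\cR)=[\LL:\F]\in\{1,2,\dots,\infty\}.
$$
Thus $\nu(\cR)=1$ means that each multiplier is a quotient of two elements of $\cR$. We call $\cR$ \emph{essential} if every nonzero submodule of $\HK$ contains a nonzero element of $\cR$. By Lemma \ref{alg}, $\nu(\cR)<\infty$ implies that $\cR$ is essential.

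\medskip
\noindent{\bf 1.3.1 Arveson's GBC formula.} The first two theorems answer the first and third questions.

\begin{thm}\label{main}
Let $\bK$ be any kernel \eqref{kernel}, let $\cR$ be any unital subalgebra of $\fA$, and let $N\ge2$. The following are equivalent.
\begin{itemize}
\item[(1)] $K(\cM^\perp)=\chi_\cR(\cM^\perp)$ for every submodule $\cM$ of $\HK\otimes\C^N$.
\item[(2)] $\bK$ satisfies \eqref{B}, and each multiplier is a quotient of two elements of $\cR$.
\end{itemize}
For $N=1$, statement (1) holds if and only if $\bK$ satisfies \eqref{B} and $\cR$ is essential.
\end{thm}

\begin{thm}\label{range}
Assume \eqref{B} and let $N\ge1$. As $\cM$ runs through the submodules of $\HK\otimes\C^N$, the pair $(K(\cM^\perp),\chi_\cR(\cM^\perp))$ runs through exactly the following pairs of integers $(\kappa,c)$:
\begin{itemize}
\item[(a)] those with $1\le\kappa\le c\le\min\{N,\nu(\cR)\kappa\}$;
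\item[(b)] the pair $(0,0)$;
\item[(c)] if $\cR$ is not essential, the pairs $(0,1),\dots,(0,N)$.
\end{itemize}
Consequently the values of $\chi_\cR(\cM^\perp)-K(\cM^\perp)$ are exactly $0,1,\dots,g$, where
$$
g=\begin{cases}
N-\lceil N/\nu(\cR)\rceil&\text{if }\nu(\cR)<\infty,\\
N-1&\text{if $\nu(\cR)=\infty$ and $\cR$ is essential},\\
N&\text{if $\cR$ is not essential}.
\end{cases}
$$
\end{thm}

If $\cR$ contains a nonzero ideal, and $h\ne0$ lies in that ideal, then $\varphi=(h\varphi)/h$ shows that $\nu(\cR)=1$. So Theorem \ref{old}(1) is a special case. Example \ref{degrees} shows that all the cases above occur.

\medskip
\noindent{\bf 1.3.2 Closed coefficient algebras.} The answer to the second question depends on the topology in which $\cR$ is closed. For $\varphi\in\HK$ and $z\in\B_d$ define the oscillation
$$
\omega_z(\varphi)=\|(\varphi-\varphi(z))\bk_z\|,
$$
and set
$$
\cQ=\{\varphi\in\fA:\ \omega_z(\varphi)\to0\text{ as }\bK(z,z)\to\infty\}.
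$$
This is a norm closed unital algebra. It contains $A(\HK)$ in the unitarily invariant case.

\begin{thm}\label{closed}
Assume \eqref{B}.
\begin{itemize}
\item[(1)] Let $\cR$ be weak$^*$ closed and $N\ge2$. The GBC formula over $\cR$ holds for all submodules of $\HK\otimes\C^N$ if and only if $\cR$ contains a nonzero ideal of $\fA$.
\item[(2)] The algebra $\cQ$ contains no nonzero ideal of $\fA$, yet the GBC formula over $\cQ$ holds for all submodules of $\HK\otimes\C^N$ and all $N$.
\item[(3)] If $\cR$ is separable in the supremum norm, then it is not essential. Hence $\chi_\cR(\cM^\perp)-K(\cM^\perp)$ takes each of the values $0,\dots,N$.
\end{itemize}
\end{thm}

Part (3) contains Theorem \ref{old}(2), and applies also to $\fA\cap C(\overline{\B}_d)$. Part (2), as well as the removal of regularity from all our statements, rests on the next theorem.

\begin{thm}\label{wolff}
Let $\bK$ be any kernel \eqref{kernel}. For each $\varphi\in\fA$ there is $f\in\cQ$ such that $\|f\|_\fA\le1$, $f(0)\ge\frac12$ and $f\varphi\in\cQ$.
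\end{thm}

For the Hardy space of the disc, $\omega_z(\varphi)^2$ is the Poisson integral of $|\varphi-\varphi(z)|^2$ at $z$, so $\cQ$ is the algebra $QA=H^\infty\cap VMOA$. In that case the representation $\varphi=(f\varphi)/f$ is due to Wolff \cite{Wolff}.

\begin{rem}
That the curvature is an integer, equal to $N$ minus the fiber dimension, goes back to Greene, Richter and Sundberg \cite{GRS}; see also Bhattacharyya and Jindal \cite{BJ}. It is assumed in \cite{GRS} that $\HK$ has a dense set of functions $p\in C(\overline\B_d)$ with $\|p\bk_z\|\to|p(\zeta)|$ as $z\to\zeta$, for every $\zeta\in\partial\B_d$, and this is verified there for regular unitarily invariant kernels. Theorem \ref{boundary} replaces that hypothesis by \eqref{B}, which is also necessary.
\end{rem}

Section 2 proves Theorem \ref{wolff}. In Section 3 we compute the two invariants and prove Theorems \ref{main} and \ref{range}. Section 4 proves Theorem \ref{closed} and ends with a question in multiplicity one that we have not settled.

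\section{Wolff's theorem for CNP spaces}

We first list the standard facts that will be used; see \cite{AM} for (F1)--(F3). Let $H^2_\infty$ be the Drury-Arveson space on $\B_\infty$, with kernel $s_y(x)=(1-\langle x,y\rangle)^{-1}$. A polynomial on $\B_\infty$ always involves finitely many coordinates. Polynomials are dense in $H^2_\infty$.

\begin{itemize}
\item[(F1)] The map $Cu=u\circ\beta$ is a coisometry of $H^2_\infty$ onto $\HK$, and $M_{u\circ\beta}=CM_uC^*$ for multipliers $u$ of $H^2_\infty$. In particular $\beta_j,\bK_z\in\fA$. So bounded functions are dense in $\HK$, and $\bk_z\to0$ weakly as $\bK(z,z)\to\infty$.
\item[(F2)] The closed unit ball of $\fA$ is compact and metrizable in the weak$^*$ topology. On bounded sets, weak$^*$ convergence, pointwise convergence and convergence in the weak operator topology coincide.
\item[(F3)] If the Gram matrix of $\{\bk_{z_n}\}$ is bounded and invertible, then for each bounded sequence $\{t_n\}$ there is $\psi\in\fA$ with $\psi(z_n)=t_n$. Indeed, $\bk_{z_n}\mapsto\bar t_n\bk_{z_n}$ extends to a bounded operator, so the Pick property applies.
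\item[(F4)] A bounded holomorphic function on $\B_d$ with values in a separable Hilbert space has radial limits in norm $\sigma$-a.e. If it is scalar and not identically zero, these limits are nonzero $\sigma$-a.e. Both follow from the case of the disc by slicing.
\end{itemize}

\begin{lem}\label{osc}
Each $\omega_z$ is a continuous seminorm on $\HK$, and $\omega_z(h)\le\|(h-c)\bk_z\|$ for all $h\in\HK$ and $c\in\C$. For $\varphi,\psi,F\in\fA$ we have:
\begin{itemize}
\item[(1)] $\big|\omega_z(\varphi\psi)-|\varphi(z)|\,\omega_z(\psi)\big|\le\|\psi\|_\fA\,\omega_z(\varphi)$;
\item[(2)] $\omega_z(F)\le2\|\Im M_F\|$;
\item[(3)] if $\Re M_F\ge0$, then $\|e^{-F}\|_\fA\le1$ and $\omega_z(e^{-F})\le\omega_z(F)$;
\item[(4)] if a bounded sequence $\varphi_m$ in $\fA$ converges weak$^*$ to $\varphi$, then $\omega_z(\varphi)\le\liminf\omega_z(\varphi_m)$.
\end{itemize}
In particular, $\cQ$ is a norm closed unital subalgebra of $\fA$.
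\end{lem}

\begin{proof}
The first sentence holds because $\bk_z$ is a multiplier and $(h-h(z))\bk_z\perp\bk_z$. Part (1) follows from
$$
\varphi\psi-\varphi(z)\psi(z)=\psi\,(\varphi-\varphi(z))+\varphi(z)(\psi-\psi(z)).
$$
Since $M_F^*\bk_z=\overline{F(z)}\bk_z$, the choice $c=\overline{F(z)}$ gives $\omega_z(F)\le\|(M_F-M_F^*)\bk_z\|$, which proves (2). If $\Re M_F\ge0$, then $\Re F(z)\ge0$ and $e^{-tM_F}$ is a contraction for $t\ge0$. So (3) follows from
$$
e^{-F}-e^{-F(z)}=-(F-F(z))\int_0^1e^{-tF-(1-t)F(z)}\,dt .
$$
In (4), the vectors $(\varphi_m-\varphi_m(z))\bk_z$ converge weakly to $(\varphi-\varphi(z))\bk_z$. The last assertion follows from (1) and $\omega_z(\varphi)\le\|\varphi\|_\fA$.
\end{proof}

The function $V$ in the next proof is the Sarason function of $p$. Its positivity properties come from \cite[Lemma 2.2]{GRS} and \cite[Section 3]{AHMR}; we repeat the short argument of \cite{AHMR}.

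\begin{lem}\label{sarason}
Let $p$ be a polynomial on $\B_\infty$. Then $p\circ\beta\in\cQ$, and there is $G\in\cQ$ such that
$$
\Re M_G\ge0,\qquad G(0)=\|p\|^2_{H^2_\infty},\qquad \omega_z(p\circ\beta)^2\le\Re G(z)\quad(z\in\B_d).
$$
\end{lem}

\begin{proof}
For the first claim it is enough to show that $\beta_j\in\cQ$. Put $y=\beta(z)$ and $\rho=\|y\|$, so that $\bK(z,z)=(1-\rho^2)^{-1}$. By (F1),
$$
\omega_z(\beta_j)^2\le(1-\rho^2)\,\|(x_j-y_j)s_y\|^2_{H^2_\infty}.
$$
After a unitary change of coordinates, $y=(\rho,0,0,\dots)$ and $x_j$ becomes $c_1x_1+c_2x_2$ with $|c_1|^2+|c_2|^2=1$. The functions $(x_1-\rho)s_y$ and $x_2s_y$ are orthogonal, with squared norms $1$ and $\sum_{m\ge0}\rho^{2m}/(m+1)$. Hence
$$
\omega_z(\beta_j)^2\le(1-\rho^2)\sum_{m\ge0}\frac{\rho^{2m}}{m+1}\longrightarrow0\quad\text{as }\rho\to1 .
$$

Now work in $H^2_\infty$. Put $u_y=s_yp$ and
$$
V(y)=2\langle p,u_y\rangle-\|p\|^2=2\sum_\alpha\frac{|\alpha|!}{\alpha!}\langle p,x^\alpha p\rangle\,y^\alpha-\|p\|^2 .
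$$
Only finitely many terms are nonzero, so $V$ is a polynomial, and $V(0)=\|p\|^2$. We have $u_y-p=\sum_jx_j\,\bar y_ju_y$, and the row $(M_{x_1},M_{x_2},\dots)$ is a contraction. Applying this row to finite linear combinations of the vectors $(\bar y_ju_y)_j$ shows that
$$
\langle w,y\rangle\langle u_y,u_w\rangle-\langle u_y-p,u_w-p\rangle
=\frac{V(w)+\overline{V(y)}}2-\frac{\langle u_y,u_w\rangle}{s_y(w)}
$$
is a positive semidefinite kernel in $(w,y)$. On the diagonal this gives
\begin{equation}\label{major}
(1-\|y\|^2)\|s_yp\|^2\le\Re V(y).
\end{equation}
Multiplying the kernel by $s_y(w)$, and adding the positive semidefinite kernel $\langle u_y,u_w\rangle$, shows that $(V(w)+\overline{V(y)})s_y(w)$ is positive semidefinite. This means that $\Re M_V\ge0$.

Let $G=V\circ\beta$. It lies in $\cQ$ by the first claim, and $\Re M_G=C(\Re M_V)C^*\ge0$. Finally $\omega_z(p\circ\beta)^2\le\|(p\circ\beta)\bk_z\|^2\le\Re G(z)$, by (F1) and \eqref{major}.
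\end{proof}

\begin{lem}\label{log}
Let $G\in\cQ$ and $\Re M_G\ge0$. Then $\Lambda=\log(1+G)$ belongs to $\cQ$, $\Re M_\Lambda\ge0$, and $\omega_z(\Lambda)\le\pi$ for all $z$.
\end{lem}

\begin{proof}
The spectrum of $M_G$ is a compact subset of $\Pi=\{t\in\C:\Re t\ge0\}$. The Taylor series of $\log(1+t)$ about a sufficiently large positive number converges uniformly near this spectrum. Thus $\Lambda$ is a norm limit of polynomials in $G$, and $\Lambda\in\cQ$.

By von Neumann's inequality for the contraction $(M_G-I)(M_G+I)^{-1}$, we have $\Re v(M_G)\ge0$ whenever $v$ is holomorphic near $\Pi$ and $\Re v\ge0$ on $\Pi$. Taking $v(t)=\log(1+t)$ and $v(t)=\frac\pi2\pm i\log(1+t)$ gives $\Re M_\Lambda\ge0$ and $\|\Im M_\Lambda\|\le\frac\pi2$. Now use Lemma \ref{osc}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{wolff}]
Write $\varphi=u\circ\beta$ with $u\in H^2_\infty$. By density, $u=\sum_{j\ge0}p_j$ in $H^2_\infty$, where the $p_j$ are polynomials and $\|p_j\|^2\le e^{-4^j}$ for $j\ge1$. Then $\varphi_j=p_j\circ\beta\in\cQ$ and $\varphi=\sum_j\varphi_j$ in $\HK$. For $j\ge1$, Lemma \ref{sarason} applied to $e^{4^j/2}p_j$ gives $G_j\in\cQ$ with
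\begin{equation}\label{Gj}
\Re M_{G_j}\ge0,\qquad0\le G_j(0)\le1,\qquad\omega_z(\varphi_j)^2\le e^{-4^j}\Re G_j(z).
\end{equation}
Define
$$
F_m=\sum_{j=1}^m2^{-j}\log(1+G_j),\qquad f_m=e^{-F_m}.
$$
By Lemmas \ref{osc} and \ref{log}, $f_m\in\cQ$ and $\|f_m\|_\fA\le1$. Also $f_m(0)\ge\frac12$. Let $f$ be the weak$^*$ limit of a subsequence. Then $\|f\|_\fA\le1$ and $f(0)\ge\frac12$. Since $|1+G_i|\ge1$ for every $i$,
\begin{equation}\label{small}
|f(z)|\le|1+G_j(z)|^{-2^{-j}},\qquad j\ge1,\ z\in\B_d .
\end{equation}

\noindent\emph{Step 1. $f\in\cQ$.} For $m>l$ we have $f_m=f_le^{-(F_m-F_l)}$. Lemmas \ref{osc} and \ref{log} give
$$
\omega_z(f_m)\le\omega_z(f_l)+\omega_z(F_m-F_l)\le\omega_z(f_l)+2^{-l}\pi .
$$
By Lemma \ref{osc}(4) the same bound holds for $\omega_z(f)$. Let $\bK(z,z)\to\infty$, and then let $l\to\infty$.

\smallskip
\noindent\emph{Step 2. $f\varphi\in\cQ$.} We have $\omega_z(f\varphi)\le|f(z)|\omega_z(\varphi)+\|\varphi\|_\fA\omega_z(f)$, so it remains to show that $|f(z)|\omega_z(\varphi)\to0$. Fix $0<\delta<1$. If $|f(z)|<\delta$, this product is at most $\delta\|\varphi\|_\fA$. If $|f(z)|\ge\delta$, then $\Re G_j(z)\le\delta^{-2^j}$ by \eqref{small}, and \eqref{Gj} yields, for every $l$,
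$$
\omega_z(\varphi)\le\sum_{j=0}^l\omega_z(\varphi_j)+\sum_{j>l}\big(e^{-4^j}\delta^{-2^j}\big)^{1/2}.
$$
The first sum tends to $0$ as $\bK(z,z)\to\infty$. The second is the tail of a convergent series independent of $z$. Hence $\limsup|f(z)|\omega_z(\varphi)\le\delta\|\varphi\|_\fA$, and $\delta$ was arbitrary.
\end{proof}

\section{Arveson's GBC formula over an arbitrary subalgebra}

We begin by comparing our definitions with the usual ones.

\begin{rem}\label{agree}
Let $P=P_{\cM^\perp}$, let $S_\varphi$ be the compression of $M_\varphi\otimes I$ to $\cM^\perp$, and let $E_0$ be the projection onto the constants. By \eqref{kernel}, $I-\sum_jM_{\beta_j}M_{\beta_j}^*$ is the projection of $\HK$ onto the constants. So the defect operator satisfies
$$
\Delta^2=I-\sum_jS_{\beta_j}S_{\beta_j}^*=PE_0|_{\cM^\perp},\qquad\ran\Delta=P(1\otimes\C^N).
$$
The $\cR$-module generated by $\ran\Delta$ is therefore $P(\cR^N)\cong\cR^N/(\cM\cap\cR^N)$. Its rank is the Euler characteristic of \cite{WZZ2}. Moreover $(I-\sum_j\overline{\beta_j(z)}S_{\beta_j})^{-1}=S_{\bK_z}$, and
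$$
\tr(\Delta S_{\bK_z}^*S_{\bK_z}\Delta)=\tr(S_{\bK_z}\Delta^2S_{\bK_z}^*)=\sum_{i=1}^N\|P(\bK_z\otimes e_i)\|^2 .
$$
Dividing by $\|\bK_z\|^2$ shows that \eqref{defK} is the curvature of \cite{Arv,WZZ2}.
\end{rem}

Let $\cM$ be a submodule of $\HK\otimes\C^N$. By the theorem of McCullough and Trent \cite[Theorem 0.7]{MT}, there are a separable Hilbert space $E$ and a multiplier $\Phi$ from $\HK\otimes E$ to $\HK\otimes\C^N$ with $P_\cM=M_\Phi M_\Phi^*$. The columns of $\Phi$ lie in $\cM\cap\fA^N$. In particular, \emph{every nonzero submodule of $\HK$ contains a nonzero multiplier}. Put $\Gamma(z)=\Phi(z)\Phi(z)^*$. Then
\begin{equation}\label{Gamma}
\langle\Gamma(z)x,x\rangle=\|P_\cM(\bk_z\otimes x)\|^2,\qquad x\in\C^N,
\end{equation}
so $0\le\Gamma(z)\le I$. By (F4), applied in the Hilbert-Schmidt norm, $\Gamma$ has radial limits $\Gamma(\zeta)$ a.e. Thus the limit in \eqref{defK} exists a.e. and equals $N-\tr\Gamma(\zeta)$. Define
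$$
V_\cM=\spn_\LL(\cM\cap\fA^N)\subset\LL^N,\qquad
\fd(\cM)=\max_{z\in\B_d}\dim\{h(z):h\in\cM\}.
$$

\begin{thm}\label{boundary}
If \eqref{B} holds, then for every submodule $\cM$ the matrix $\Gamma(\zeta)$ is a.e. a projection of rank $\dim_\LL V_\cM=\fd(\cM)$, and
\begin{equation}\label{Kformula}
K(\cM^\perp)=N-\dim_\LL V_\cM .
\end{equation}
If \eqref{B} fails, then for each $N\ge1$ there is a submodule with $0<K(\cM^\perp)<1$.
\end{thm}

\begin{proof}
Assume \eqref{B} and let $m=\dim_\LL V_\cM$. We may suppose $\cM\neq0$, so that $m\ge1$. All minors of $\Phi$ of order $m+1$ vanish identically. Hence $\rank\Phi(z)\le m$ and $\tr\Gamma(z)\le m$. Since $\{h(z):h\in\cM\}=\ran\Phi(z)$, also $\fd(\cM)\le m$.

Choose an $N\times m$ matrix $\Psi$ whose columns lie in $\cM\cap\fA^N$ and form a basis of $V_\cM$. Apply Theorem \ref{wolff} to each entry, and multiply $\Psi$ by the product of the resulting functions $f$. We may thus assume that all entries $\Psi_{il}$ lie in $\cQ$. Some minor of $\Psi$ of order $m$ is a nonzero bounded holomorphic function. So $\fd(\cM)=m$ and, by (F4), the radial limit $\Psi(\zeta)$ has rank $m$ a.e.

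As in \cite{GRS}, we test against multiples of the kernel function. For $x\in\C^m$ the function $\bk_z\Psi x$ belongs to $\cM$, and
$$
\|\bk_z\Psi x-\bk_z\otimes\Psi(z)x\|\le\varepsilon(z)\|x\|,\qquad\text{where }\varepsilon(z)^2=\sum_{i,l}\omega_z(\Psi_{il})^2 .
$$
By \eqref{Gamma},
$$
\langle(I-\Gamma(z))\Psi(z)x,\Psi(z)x\rangle=\|P_{\cM^\perp}(\bk_z\otimes\Psi(z)x)\|^2\le\varepsilon(z)^2\|x\|^2 .
$$
Condition \eqref{B} gives $\varepsilon(r\zeta)\to0$ for a.e. $\zeta$. So a.e. the positive contraction $\Gamma(\zeta)$ is the identity on the $m$-dimensional space $\ran\Psi(\zeta)$. As its trace is at most $m$, it is the projection onto that space. This proves the first assertion.

For the second, let $\cM=(1\otimes e_1)^\perp$. Then
$$
K(\cM^\perp)=\int_{\partial\B_d}\lim_{r\to1^-}\frac{1}{\bK(r\zeta,r\zeta)}\,d\sigma(\zeta)=\int_{\partial\B_d}(1-\|\beta(\zeta)\|^2)\,d\sigma(\zeta).
$$
This is less than $1$ because $\beta\not\equiv0$, and it is positive if \eqref{B} fails.
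\end{proof}

\begin{exam}
Condition \eqref{B} is strictly weaker than regularity, even for unitarily invariant kernels. Let $b_1=\frac12$ and $b_{n_j}=2^{-j-1}$ for $j\ge1$, where $1<n_1<n_2<\cdots$, and let all other $b_n$ vanish. Then $\sum b_n=1$, so \eqref{B} holds. The number $a_{n_j-1}$ is a Taylor coefficient of $(1-b_1t-\sum_{i<j}b_{n_i}t^{n_i})^{-1}$, and the coefficients of this function are summable. So the $n_j$ can be chosen inductively with $a_{n_j-1}\le4^{-j}$. Since $a_{n_j}\ge2^{-j-1}$, we get $a_{n_j-1}/a_{n_j}\to0$.
\end{exam}

We turn to the Euler characteristic. By \eqref{defchi},
\begin{equation}\label{chiformula}
\chi_\cR(\cM^\perp)=N-\dim_\F W_\cM,\qquad W_\cM=\spn_\F(\cM\cap\cR^N)\subset V_\cM\cap\F^N .
\end{equation}

\begin{lem}\label{alg}
\begin{itemize}
\item[(1)] If $\LL$ is algebraic over $\F$, in particular if $\nu(\cR)<\infty$, then $\cR$ is essential.
\item[(2)] If $\cR$ is essential, then $W_\cM=V_\cM\cap\F^N$ for every submodule $\cM$.
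\end{itemize}
\end{lem}

\begin{proof}
(1) A nonzero submodule of $\HK$ contains a nonzero multiplier $\varphi$. A relation $r_0+r_1\varphi+\dots+r_q\varphi^q=0$ over $\cR$ of least degree has $r_0\ne0$. Since $r_0\in\varphi\fA$, the submodule contains $r_0$.

(2) Let $v\in V_\cM\cap\F^N$. After multiplying by a nonzero element of $\cR$, we may assume $v\in\cR^N$. Clearing denominators in the definition of $V_\cM$ gives a nonzero $a\in\fA$ with $av\in\cM$. Hence $\{h\in\HK:hv\in\cM\}$ is a nonzero submodule of $\HK$. It contains some nonzero $r\in\cR$. Then $rv\in\cM\cap\cR^N$, so $v\in W_\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Write $\nu=\nu(\cR)$.

\smallskip
\noindent\emph{Step 1. No other pairs occur.} Let $\kappa=K(\cM^\perp)$ and $c=\chi_\cR(\cM^\perp)$. By \eqref{Kformula}, $\kappa=\dim_\LL(\LL^N/V_\cM)$. Vectors of $\F^N$ that are independent over $\F$ stay independent over $\LL$, as one sees from their minors. So $\dim_\F W_\cM\le\dim_\LL V_\cM$, that is, $\kappa\le c\le N$.

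If $\cR$ is not essential, then $\nu=\infty$ by Lemma \ref{alg}(1), and there is nothing more to prove. If $\cR$ is essential, then by Lemma \ref{alg}(2) the space $\F^N/W_\cM$ embeds $\F$-linearly in $\LL^N/V_\cM$. Hence $c=0$ when $\kappa=0$, and $c\le\nu\kappa$ when $\kappa\ge1$.

\smallskip
\noindent\emph{Step 2. All the listed pairs occur.} Let $(\kappa,c)$ be as in (a). Since $\dim_\F\LL^\kappa\ge c\ge\kappa$, the standard basis of $\LL^\kappa$ extends to a family $v_1,\dots,v_c$ that is independent over $\F$. Multiply all $v_i$ by a common denominator. The new vectors lie in $\fA^\kappa$, still span $\LL^\kappa$ over $\LL$, and are still independent over $\F$. Let
$$
\cM=\Big\{(h_1,\dots,h_N)\in\HK\otimes\C^N:\ \sum_{i=1}^ch_iv_i=0\Big\}.
$$
This is a submodule. The space $V_\cM$ is the kernel of the surjection $\LL^N\to\LL^\kappa$ given by the same formula, so $K(\cM^\perp)=\kappa$. Also $\cM\cap\cR^N=\{0\}^c\oplus\cR^{N-c}$, so $\chi_\cR(\cM^\perp)=c$.

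The whole space gives the pair $(0,0)$. For (c), take a nonzero submodule $\cM_0\subset\HK$ with $\cM_0\cap\cR=0$, and let $\cM=\cM_0^{\oplus c}\oplus\HK^{\oplus(N-c)}$. Then $V_\cM=\LL^N$ and $\dim_\F W_\cM=N-c$.

\smallskip
\noindent\emph{Step 3. The differences.} The inessential case is clear from (b) and (c). Let $\cR$ be essential, and let $\kappa_0$ be the least positive integer with $\nu\kappa_0\ge N$. The pairs $(\kappa_0,c)$ give the differences $0,\dots,N-\kappa_0$. Pairs with $\kappa\ge\kappa_0$ give no larger difference. If $1\le\kappa<\kappa_0$, then $\nu$ is finite and $\nu(\kappa_0-1)\le N-1$, so $c-\kappa\le(\nu-1)(\kappa_0-1)\le N-\kappa_0$. Thus $g=N-\kappa_0$, as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Euler characteristic is an integer, so (1) implies \eqref{B} by Theorem \ref{boundary}. Under \eqref{B}, statement (1) says that $g=0$ in Theorem \ref{range}. For $N\ge2$ this happens exactly when $\nu(\cR)=1$. For $N=1$ it happens exactly when $\cR$ is essential.
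\end{proof}

\begin{exam}\label{degrees}
Let $\bK$ be unitarily invariant with $\sum a_n=\infty$, and let
$$
\cR_q=\{\varphi\in\fA:\varphi(e^{2\pi i/q}z)=\varphi(z)\}.
$$
The rotations by $q$-th roots of unity act faithfully on $\LL$. Multiplying the numerator and denominator of an invariant fraction by the other rotates of its denominator shows that the fixed field is the fraction field of $\cR_q$. So $\nu(\cR_q)=q$. For $q\ge2$, the GBC formula over this weak$^*$ closed algebra holds for all submodules when $N=1$, but not when $N\ge2$.

Next let $T\subset\fA$ be a maximal algebraically independent set over $\C$, and let $\cR=\C[T]$. By Lemma \ref{alg}(1), $\cR$ is essential. For $t\in T$ and $\lambda>\|t\|_\fA$, the multiplier $(\lambda+t)^{1/q}$ has degree $q$ over $\F$ by Eisenstein's criterion. So $\nu(\cR)=\infty$. Inessential algebras are provided by Theorem \ref{closed}(3).
\end{exam}

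\section{Closed coefficient algebras}

We prove one proposition for each part of Theorem \ref{closed}. The first combines two classical ideas: Fort's theorem on generic continuity of semicontinuous set-valued maps \cite{Fort}, whose proof we include in the form needed, and perturbation of a generic vector, as in the theory of locally linearly dependent operators going back to Amitsur \cite{Ami}.

\begin{prop}\label{conductor}
If $\cR$ is weak$^*$ closed and $\nu(\cR)=1$, then $\cR$ contains a nonzero ideal of $\fA$.
\end{prop}

\begin{proof}
By (F2), the closed unit ball of $\cR$ is a compact metric space in the weak$^*$ topology. Let $\mathcal C$ be the countable family of closed balls in this metric space with positive rational radii and centers in a fixed countable dense set. For $D\in\mathcal C$ put
$$
X_D=\{\varphi\in\fA:\ h\varphi\in\cR\text{ for some }h\in D\}.
$$
This set is norm closed. Indeed, suppose that $\varphi_i\to\varphi$ in norm, $h_i\in D$ and $h_i\varphi_i\in\cR$. Along a subsequence $h_i\to h\in D$ weak$^*$. Then $h_i\varphi_i\to h\varphi$ boundedly and pointwise, so $h\varphi\in\cR$.

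The boundary of a closed set is nowhere dense. By Baire's theorem in the Banach space $\fA$, there is $\varphi_0\in\fA$ lying on the boundary of no $X_D$. Since $\nu(\cR)=1$, there is a nonzero $f$ in the unit ball of $\cR$ with $f\varphi_0\in\cR$. We claim that $f^2\fA\subset\cR$.

Let $\psi\in\fA$. Choose $D_i\in\mathcal C$ containing $f$, with diameters tending to $0$. Then $\varphi_0\in X_{D_i}$, so $\varphi_0$ is an interior point of $X_{D_i}$. Hence there are $\varepsilon_i>0$ and $f_i\in D_i$ with $f_i(\varphi_0+\varepsilon_i\psi)\in\cR$. It follows that
$$
\varepsilon_i\,ff_i\psi=f\cdot\big(f_i(\varphi_0+\varepsilon_i\psi)\big)-f_i\cdot(f\varphi_0)\in\cR .
$$
Thus $ff_i\psi\in\cR$. These functions converge boundedly and pointwise to $f^2\psi$, so $f^2\psi\in\cR$.
\end{proof}

\begin{prop}\label{noideal}
If \eqref{B} holds, then $\cQ$ contains no nonzero ideal of $\fA$.
\end{prop}

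\begin{proof}
Suppose that $h\fA\subset\cQ$ with $h\ne0$. By \eqref{B} and (F4), there are points $z_n$ with $4<\bK(z_n,z_n)\to\infty$ and $\inf_n|h(z_n)|>0$. For $\psi\in\fA$, both $h$ and $h\psi$ lie in $\cQ$. So Lemma \ref{osc}(1) gives
\begin{equation}\label{allvanish}
\omega_{z_n}(\psi)\to0\qquad\text{for every }\psi\in\fA .
\end{equation}
The continuous function $w\mapsto|\langle\bk_{z_n},\bk_w\rangle|$ is less than $\frac12$ at $0$ and equals $1$ at $z_n$. Choose $w_n$ at which it equals $\frac12$. Then
$$
\tfrac12\|\bK_{z_n}\|\,\|\bK_{w_n}\|=|\bK(z_n,w_n)|\le\frac1{1-\|\beta(w_n)\|}\le2\|\bK_{w_n}\|^2,
$$
so $\bK(w_n,w_n)\to\infty$ too. By (F1), both $\bk_{z_n}$ and $\bk_{w_n}$ tend weakly to $0$. After passing to a subsequence, the Gram matrix of $\bk_{z_1},\bk_{w_1},\bk_{z_2},\bk_{w_2},\dots$ differs from its $2\times2$ block diagonal part by less than $\frac14$ in Hilbert-Schmidt norm. Each block has eigenvalues $\frac12$ and $\frac32$, so the Gram matrix is bounded and invertible. By (F3) there is $\psi\in\fA$ with $\psi(z_n)=0$ and $\psi(w_n)=1$ for all $n$. Then
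$$
\omega_{z_n}(\psi)=\|\psi\bk_{z_n}\|\ge|\langle\psi\bk_{z_n},\bk_{w_n}\rangle|=\tfrac12,
$$
contrary to \eqref{allvanish}.
\end{proof}

In \cite{WZZ2}, a submodule missing $A(\HK)$ is built from an interpolating sequence that accumulates at every boundary point. We adapt the sequence to the algebra instead.

\begin{prop}\label{separable}
If \eqref{B} holds and $\cR$ is separable in the supremum norm, then $\cR$ is not essential.
\end{prop}

\begin{proof}
Write $\|f\|_\sigma$ for the essential supremum of the radial limits of $|f|$. Let $\{f_j\}_{j\ge1}$ be dense in $\cR\setminus\{0\}$ in the supremum norm. By \eqref{B} and (F4), $\bK(z,z)$ is unbounded on each of the sets $\{z:|f_j(z)|>\frac12\|f_j\|_\sigma\}$. Put $z_0=0$. By (F1) we can choose $z_1,z_2,\dots$ inductively so that
$$
|f_j(z_j)|>\tfrac12\|f_j\|_\sigma,\qquad\sum_{i<j}|\langle\bk_{z_i},\bk_{z_j}\rangle|^2\le8^{-j}.
$$
The Gram matrix of $\{\bk_{z_j}\}_{j\ge0}$ differs from the identity by less than $1$ in Hilbert-Schmidt norm. By (F3), the submodule
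$$
\cM_0=\{h\in\HK:h(z_j)=0\text{ for all }j\ge1\}
$$
contains a function equal to $1$ at $z_0$, so it is nonzero. Given a nonzero $f\in\cR$, choose $j$ with $\sup|f-f_j|<\frac14\|f\|_\sigma$. Then $|f(z_j)|\ge\frac38\|f\|_\sigma-\frac14\|f\|_\sigma>0$. Hence $\cM_0\cap\cR=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Part (1) follows from Theorem \ref{main}, Proposition \ref{conductor}, and the fact that an algebra containing a nonzero ideal has $\nu(\cR)=1$. By Theorem \ref{wolff}, $\nu(\cQ)=1$, so part (2) follows from Theorem \ref{range} and Proposition \ref{noideal}. Part (3) follows from Proposition \ref{separable} and Theorem \ref{range}.
\end{proof}

\begin{rem}
Apart from connectedness, the proofs use the geometry of $(\B_d,\sigma)$ only through (F4). By slicing, (F4) holds on the open unit ball of any separable complex Banach space, provided that $\sigma$ is a Borel probability measure on the unit sphere which is invariant under unimodular scalars and for which each nonzero continuous homogeneous polynomial is nonzero a.e. Theorems \ref{main}--\ref{wolff} therefore hold in that setting, with the curvature defined by \eqref{defK}. This covers the polydisc with Haar measure on the torus. It also covers $\B_\infty$, with $\sigma$ the law of $X/\|X\|$, where $X=(2^{-j}\gamma_j)_{j\ge1}$ and the $\gamma_j$ are independent standard complex Gaussian variables.
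\end{rem}

For $N=1$ the exact criterion is that $\cR$ be essential, and Example \ref{degrees} shows that Theorem \ref{closed}(1) does not extend to this case. We do not know whether, for weak$^*$ closed algebras, this criterion has a purely algebraic form.

\begin{Problem}
Assume \eqref{B}. Does every weak$^*$ closed essential subalgebra $\cR$ of $\fA$ satisfy $\nu(\cR)<\infty$?
\end{Problem}

\end{document}
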